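\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Schwarz Lemma]{A short proof of the Schwarz Lemma for almost-Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tosatti's Schwarz Lemma for almost-complex maps between almost-Hermitian manifolds, under the original hypotheses. A single Bochner identity is applied to the differential of the map and to the differential of the squared distance. No derivative of the torsion appears, and the argument needs no holomorphic discs, second variation formula, Bianchi identity or Riccati comparison.
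\end{abstract}

\maketitle

\section{Introduction}

Ahlfors \cite{Ah} recognized the Schwarz--Pick lemma as a statement about curvature, and Chern \cite{Che} and Lu \cite{Lu} carried this point of view to higher dimensions. Yau \cite{Ya2} then treated holomorphic maps defined on any complete K\"ahler manifold with a lower Ricci bound, by means of the maximum principle at infinity \cite{Om}, \cite{Ya1}. Tosatti \cite{To} showed that neither the domain nor the target has to be integrable, provided that curvature and torsion are computed with the canonical connection. His theorem is the following (the terms are defined in Section 2).

\begin{theorem}\label{main1}
Let $f:(M,J,g)\to(\ti M,\ti J,\ti g)$ be a non-constant almost-complex map between almost-Hermitian manifolds. Suppose that $M$ is complete, that its second Ricci curvature is at least $-K_1$, and that its torsion and the $(2,0)$ part of its curvature are bounded. Suppose that the bisectional curvature of $\ti M$ is at most $-K_2<0$. Then $K_1>0$ and
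$$f^*\ti g\leq \frac{K_1}{K_2}\,g.$$
\end{theorem}

The purpose of this note is to give a simpler proof. A few more lines give the companion result of \cite{To} for volume forms.

\begin{theorem}\label{main2}
Let $f:M\to\ti M$ be an almost-complex map between almost-Hermitian manifolds of the same dimension $2n$, with $f^*dV_{\ti g}\not\equiv0$. Suppose that $M$ is complete, that its second Ricci curvature is bounded below, that its torsion and the $(2,0)$ part of its curvature are bounded, and that its scalar curvature is at least $-nK_1$. Suppose that the first Ricci curvature of $\ti M$ is at most $-K_2<0$. Then $K_1>0$ and
$$f^*dV_{\ti g}\leq\left(\frac{K_1}{K_2}\right)^n dV_g.$$
\end{theorem}

The hard step is to bound the canonical Laplacian of the distance function. In \cite{To}, which extends the Hermitian estimate of Chen and Yang \cite{CY}, this is done by constructing a family of $J$-holomorphic discs along a geodesic and computing the second variation of arclength. Derivatives of the torsion arise, and the Bianchi identity is used to control them.

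In Riemannian geometry there is a classical alternative, which is to insert the distance function in Bochner's formula (see \cite[Section 2]{We}, and \cite{LW} for the K\"ahler case). C.~Yu \cite{Yu} brought this method to almost-Hermitian manifolds. He bounds the whole complex Hessian of the distance, assuming a lower bound on the bisectional curvature, and W.~Yu \cite{WY1} allows the bounds to grow at infinity. These proofs use the Bianchi identities, the asymptotics of the Hessian at the base point, and a comparison theorem for matrix Riccati equations. For integrable $J$, a traced computation that involves only the second Ricci curvature and the torsion appears in \cite{WY2}. These three papers are the closest to ours in method.

We also take the Bochner route, and shorten it in three ways. First, we commute derivatives in an order in which the torsion is never differentiated. The error terms are then exactly the three quantities that Theorem \ref{main1} assumes to be controlled, and the Chern--Lu inequality comes from the same identity. Second, we use the squared distance, which is smooth at the base point. Its Laplacian is estimated at a maximum point on a geodesic segment, so there is no differential inequality to integrate. Third, the Schwarz Lemma is deduced from one minimization, which combines Yau's substitution \cite{Ya2}, a quadratic penalty as in \cite{Om}, and Calabi's shift of the base point \cite{Ca}. Apart from the formalism of connections, we use only the Hopf--Rinow theorem and the basic properties of the cut locus.

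Section 2 fixes the notation. Section 3 contains the Bochner identity, and Section 4 the Laplacian comparison and the maximum principle. Theorems \ref{main1} and \ref{main2} are proved in Section 5.

\section{The canonical connection}

This section collects definitions and standard formulas. Manifolds are connected, and all structures and maps are smooth.

Let $(M^{2n},J,g)$ be almost-Hermitian, that is, $J^2=-1$ and $g$ is a $J$-invariant Riemannian metric. We extend tensors and connections complex linearly to $T^{\mathbb C}M=T'M\oplus T''M$, where the summands are the $\pm\sqrt{-1}$ eigenbundles of $J$. We put $\langle X,Y\rangle=g(X,\ov Y)$, and $e_1,\dots,e_n$ always denotes a unitary basis of $T'M$. A map $f:M\to\ti M$ is \emph{almost-complex} if $f_*J=\ti Jf_*$, so that $f_*$ preserves types.

The \emph{canonical connection} (see \cite{Ga}) is the unique connection with $\nabla g=\nabla J=0$ whose torsion $\tau(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ satisfies
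\begin{equation}\label{tor}
\tau(X,\ov Y)=0\qquad\text{for }X,Y\in T'M.
\end{equation}
Both $\nabla$ and its curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ preserve $T'M$ and $T''M$.

Let $E$ be a Hermitian vector bundle over $M$ with a metric connection, also written $\nabla$, and curvature $R^E$. For a section $s$ put $\nabla^2_{X,Y}s=\nabla_X\nabla_Ys-\nabla_{\nabla_XY}s$. The definitions give the Ricci identity
\begin{equation}\label{ricci}
\nabla^2_{X,Y}s-\nabla^2_{Y,X}s=R^E(X,Y)s-\nabla_{\tau(X,Y)}s.
\end{equation}
The endomorphism
$$P^E=\sum_jR^E(e_j,\ov{e_j})$$
of $E$ is self-adjoint. For $E=T'M$ we call it $P$. This is the \emph{second Ricci curvature}, and $\tr P$ is the \emph{scalar curvature}. For unit vectors $X,Y\in T'M$, the \emph{bisectional curvature} is $\langle R(Y,\ov Y)X,X\rangle$, and the \emph{first Ricci curvature} in the direction $Y$ is the trace of $R(Y,\ov Y)$ on $T'M$.

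As in \cite[Section 2]{To}, to say that the second Ricci curvature is bounded below, and that the torsion and the $(2,0)$ part of the curvature are bounded, means that for some $A\geq0$ and all $X,Y\in T'M$
\begin{equation}\label{hyp}
P\geq-A,\quad |\tau(X,Y)|\leq A|X||Y|,\quad |\langle R(X,Y)Y,X\rangle|\leq A|X|^2|Y|^2.
\end{equation}

\section{The canonical Laplacian}

In this section we derive the Bochner identity and apply it to the differential of a function. For a section $s$ of $E$, set
$$\Box s=\sum_j\nabla^2_{e_j,\ov{e_j}}s,\qquad |\nabla s|^2=\sum_j\left(|\nabla_{e_j}s|^2+|\nabla_{\ov{e_j}}s|^2\right).$$
For a real function $h$ we write $\nabla^2h(X,Y)=\nabla^2_{X,Y}h$, and $\del h$ for the restriction of $dh$ to $T'M$. By \eqref{tor} and \eqref{ricci},
\begin{equation}\label{sym}
\nabla^2h(X,\ov Y)=\nabla^2h(\ov Y,X)\qquad\text{for }X,Y\in T'M.
\end{equation}
Hence $\Box h=\frac12\tr_g\nabla^2h$, which is half the canonical Laplacian of \cite{To}. In particular $\Box h$ is real, and it is nonnegative at a local minimum of $h$.

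\begin{lemma}\label{bochner}
Every section $s$ of $E$ satisfies
\begin{equation}\label{b1}
\Box|s|^2=|\nabla s|^2+2\re\langle\Box s,s\rangle-\langle P^Es,s\rangle.
\end{equation}
If $P\geq-K$, then every section $\alpha$ of $(T'M)^*\otimes E$ satisfies
\begin{equation}\label{b2}
\Box|\alpha|^2\geq|\nabla\alpha|^2+2\re\langle\Box\alpha,\alpha\rangle-K|\alpha|^2-\sum_i\langle P^E\alpha(e_i),\alpha(e_i)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives
$$\Box|s|^2=|\nabla s|^2+\langle\Box s,s\rangle+\sum_j\langle s,\nabla^2_{\ov{e_j},e_j}s\rangle,$$
and $\sum_j\nabla^2_{\ov{e_j},e_j}s=\Box s-P^Es$ by \eqref{tor} and \eqref{ricci}. This proves \eqref{b1}. For the bundle $(T'M)^*\otimes E$, the endomorphism in \eqref{b1} is $\alpha\mapsto P^E\circ\alpha-\alpha\circ P$. Taking the $e_i$ to be eigenvectors of $P$ shows that $\langle\alpha\circ P,\alpha\rangle\geq-K|\alpha|^2$, and \eqref{b2} follows.
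\end{proof}

The next lemma is the only place where the bounds on the torsion and on the $(2,0)$ part of the curvature are used.

\begin{lemma}\label{gradient}
Assume \eqref{hyp}, and let $C=(2n+1)A+2n^2A^2$. Every smooth real function $h$ on an open subset of $M$ satisfies
$$\Box|\del h|^2\geq\frac{(\Box h)^2}{2n}+(\grad h)(\Box h)-C|\del h|^2.$$
\end{lemma}

\begin{proof}
Write $\grad h=Z+\ov Z$ with $Z\in T'M$. Then $|Z|=|\del h|$, and $\langle\beta,\del h\rangle=\beta(Z)$ for every $\beta\in(T'M)^*$. Put
$$\nabla^3h(X,Y,W)=(\nabla_X\nabla^2h)(Y,W)=(\nabla^2_{X,Y}dh)(W).$$
Since $\nabla$ preserves types, we may differentiate \eqref{sym} to exchange the last two arguments when they have opposite types. We then exchange the first two arguments by applying \eqref{ricci} to $dh$:
\begin{align*}
\langle\Box\del h,\del h\rangle
&=\sum_j\nabla^3h(e_j,\ov{e_j},Z)=\sum_j\nabla^3h(e_j,Z,\ov{e_j})\\
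&=Z(\Box h)+\sum_j\langle R(e_j,Z)Z,e_j\rangle-\sum_j\nabla^2h\big(\tau(e_j,Z),\ov{e_j}\big).
\end{align*}
Here we used $(R(e_j,Z)dh)(\ov{e_j})=g(R(e_j,Z)\grad h,\ov{e_j})=\langle R(e_j,Z)Z,e_j\rangle$. As $h$ is real, for any $V\in T^{\mathbb C}M$ we have
$$|\nabla^2h(V,\ov{e_j})|=|(\nabla_{\ov V}\del h)(e_j)|\leq|V|\,|\nabla\del h|.$$
So \eqref{hyp} and \eqref{b2}, with $E$ trivial and $\alpha=\del h$, give
\begin{align*}
\Box|\del h|^2&\geq|\nabla\del h|^2+(Z+\ov Z)(\Box h)-(2n+1)A|Z|^2-2nA|Z|\,|\nabla\del h|\\
&\geq\tfrac12|\nabla\del h|^2+(\grad h)(\Box h)-C|Z|^2.
\end{align*}
Finally $\Box h=\sum_j(\nabla_{\ov{e_j}}\del h)(e_j)$, so $(\Box h)^2\leq n|\nabla\del h|^2$.
\end{proof}

\section{The maximum principle}

Throughout this section $M$ is complete and satisfies \eqref{hyp}, $d$ is the Riemannian distance, and $C$ is the constant of Lemma \ref{gradient}. Our goal is the following form of Yau's maximum principle (compare \cite[Theorem 4.1]{To}).

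\begin{theorem}\label{maxprinc}
Let $u\geq0$ be a smooth function on $M$, not identically zero, with
$$\Box u\geq au^{1+\delta}-bu$$
for real constants $a>0$, $\delta>0$ and $b$. Then $b>0$ and $u^\delta\leq b/a$.
\end{theorem}

It rests on an estimate for the squared distance.

\begin{theorem}[Laplacian comparison]\label{comparison}
Let $p\in M$ and $h=\frac12d(p,\cdot)^2$. If $x$ is not in the cut locus $\Cut(p)$, then
$$\Box h(x)\leq2n+\sqrt{nC}\,d(p,x).$$
\end{theorem}

We recall the facts about the cut locus that we need (see \cite[Chapter 13]{dC}). The set $M\setminus\Cut(p)$ is open, and it contains $p$ and all interior points of minimizing geodesics issuing from $p$. The function $h$ is smooth on this set, and $\grad h=t\gamma'(t)$ along any unit-speed minimizing geodesic $\gamma(t)$ in it with $\gamma(0)=p$. Thus
\begin{equation}\label{eikonal}
|\del h|^2=\tfrac12|\grad h|^2=h\qquad\text{on }M\setminus\Cut(p).
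\end{equation}
Moreover, $x\in\Cut(p)$ if and only if $p\in\Cut(x)$.

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $\gamma:[0,\ell]\to M$ be the unit-speed minimizing geodesic from $p$ to $x$, where $\ell\geq0$, and let $y(t)=\Box h(\gamma(t))$. By \eqref{eikonal}, Lemma \ref{gradient} reads
$$y\geq\frac{y^2}{2n}+ty'-\frac{Ct^2}{2}.$$
Let $t_0$ be a maximum point of $y$ on $[0,\ell]$. Either $t_0=0$ or $y'(t_0)\geq0$, so the term $ty'$ is nonnegative at $t_0$. Therefore $y(t_0)^2\leq2ny(t_0)+nC\ell^2$, and $y(\ell)\leq y(t_0)\leq2n+\sqrt{nC}\,\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxprinc}]
Set $q=2/\delta$ and $w=u^{-1/q}$, a continuous function from $M$ to $(0,\infty]$. Where $w$ is finite, substituting $u=w^{-q}$ in the hypothesis and multiplying by $w^{q+2}$ gives
\begin{equation}\label{weq}
a-bw^2\leq q(q+1)|\del w|^2-qw\Box w.
\end{equation}
Fix any point $o$ with $u(o)>0$, and let $\ve>0$. By completeness the function $w+\frac\ve4d(o,\cdot)^2$ attains its minimum at some point $x$. Writing $d(o,x)=2\ell$ and comparing with the value at $o$, we get
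\begin{equation}\label{small}
w(x)+\ve\ell^2\leq w(o).
\end{equation}
Let $p$ be the midpoint of a minimizing geodesic from $x$ to $o$ (so $p=x$ if $\ell=0$), and let $h=\frac12d(p,\cdot)^2$. Then $p\notin\Cut(x)$, hence $x\notin\Cut(p)$. By the triangle inequality,
$$\tfrac14d(o,\cdot)^2\leq\tfrac14\big(\ell+d(p,\cdot)\big)^2\leq\tfrac12\ell^2+h,$$
with equality at $x$. So $w+\ve h$, which is smooth near $x$, also has a minimum at $x$. From \eqref{eikonal}, Theorem \ref{comparison} and \eqref{small} we find that at $x$
$$|\del w|^2=\tfrac12\ve^2\ell^2\leq\ve w(o),\qquad
-\Box w\leq\ve\Box h\leq2n\ve+\sqrt{nC\ve w(o)}.$$
Insert these bounds in \eqref{weq}, and use $0<w(x)\leq w(o)$. This gives
$$a\leq\max(b,0)\,w(o)^2+O(\sqrt\ve),$$
where the implied constant depends only on $n$, $q$, $C$ and $w(o)$. Letting $\ve\to0$ yields $a\,u(o)^\delta\leq\max(b,0)$. Hence $b>0$ and $u(o)^\delta\leq b/a$.
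\end{proof}

\section{The Schwarz Lemma}

It remains to obtain from Lemma \ref{bochner} the inequalities of Chern--Lu type, which in this setting are found in \cite[Section 5]{To}.

Let $f:M\to\ti M$ be almost-complex. Give $E=f^*T'\ti M$ the pullback of the metric and of the canonical connection $\ti\nabla$, and let $\alpha$ be the restriction of $f_*$ to $T'M$, a section of $(T'M)^*\otimes E$. Let $X,Y$ be local sections of $T'M$. By \eqref{tor} on $M$ and on $\ti M$,
$$\ti\nabla_X(f_*\ov Y)-\ti\nabla_{\ov Y}(f_*X)=f_*[X,\ov Y]=f_*\nabla_X\ov Y-f_*\nabla_{\ov Y}X.$$
The $(1,0)$ component of this equation says that $(\nabla_{\ov Y}\alpha)(X)=0$. Since $\nabla$ preserves $T''M$, we conclude that
\begin{equation}\label{holo}
\nabla_{\ov Y}\alpha=0\ \text{ for all }Y\in T'M,\qquad\Box\alpha=0.
\end{equation}
Put $\alpha_j=\alpha(e_j)$ and $u=|\alpha|^2=\sum_j|\alpha_j|^2$. The curvature of $E$ is the pullback of $\ti R$, so $P^E=\sum_j\ti R(\alpha_j,\ov{\alpha_j})$.

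\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{b2}, \eqref{holo} and the bound on the bisectional curvature of $\ti M$,
$$\Box u\geq-K_1u-\sum_{i,j}\langle\ti R(\alpha_j,\ov{\alpha_j})\alpha_i,\alpha_i\rangle\geq K_2u^2-K_1u.$$
Since $f$ is not constant, $u\not\equiv0$. Theorem \ref{maxprinc} with $\delta=1$ gives $K_1>0$ and $u\leq K_1/K_2$. The theorem follows because $f^*\ti g\leq ug$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $s=\det\alpha$, a section of the line bundle $L=\Lambda^n(T'M)^*\otimes\Lambda^nE$, and let $v=|s|^2$, so that $f^*dV_{\ti g}=v\,dV_g$. By \eqref{holo} and the product rule, $\nabla_{\ov Y}s=0$ for all $Y\in T'M$, and so $\Box s=0$. The curvature hypotheses give $P^L=\tr P^E-\tr P\leq-K_2u+nK_1$. Also $u\geq nv^{1/n}$, by the inequality between the arithmetic and geometric means. Thus \eqref{b1} gives
$$\Box v\geq nK_2v^{1+\frac1n}-nK_1v,$$
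and Theorem \ref{maxprinc} with $\delta=1/n$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{CY} Z. Chen, H. Yang, \emph{Estimation of the upper bound on the Levi form of the distance function on Hermitian manifolds and some of its applications}, Acta Math. Sinica \textbf{27} (1984), 631--643.

\bibitem{Che} S.S. Chern, \emph{On holomorphic mappings of Hermitian manifolds of the same dimension}, Proc. Sympos. Pure Math. \textbf{11}, Amer. Math. Soc., 1968, 157--170.

\bibitem{dC} M.P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, 1992.

\bibitem{Ga} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), suppl., 257--288.

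\bibitem{LW} P. Li, J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005), 43--74.

\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{To} V. Tosatti, \emph{A general Schwarz Lemma for almost-Hermitian manifolds}, Comm. Anal. Geom. \textbf{15} (2007), 1063--1086; arXiv:0707.0527.

\bibitem{We} G. Wei, \emph{Manifolds with a lower Ricci curvature bound}, arXiv:math/0612107.

\bibitem{Ya1} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\bibitem{Ya2} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

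\bibitem{Yu} C. Yu, \emph{Hessian comparison and eigenvalue of almost Hermitian manifolds}, arXiv:1209.5990.

\bibitem{WY1} W. Yu, \emph{Tamed exhaustion functions and Schwarz type lemmas for almost Hermitian manifolds}, Bull. Korean Math. Soc. \textbf{59} (2022), 1423--1438.

\bibitem{WY2} W. Yu, \emph{Prescribed Chern scalar curvatures on complete Hermitian manifolds}, arXiv:2506.14592.

\end{thebibliography}

\end{document}
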